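# Odd circuits in dense binary matroids, without regularity or Fourier analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geelen and Nelson proved that, for odd $k\ge5$, a dense binary matroid either has bounded critical number or has an element in many $k$-element circuits. We give a one-page proof from first principles: the minimiser of a simple functional is exactly periodic under a subspace of bounded codimension. The only tools are Cauchy–Schwarz, Markov's inequality and the variance of a sample mean. The resulting number of circuits is asymptotically best possible. We also give a very short variant, based on Bogolyubov's character argument, that improves the bound on the critical number.

## 1. Introduction

We regard a simple binary matroid $M$ of rank $r$ as a spanning set $X$ of nonzero vectors in $V=\mathbb F_2^r$. Its *critical number* is the least codimension of a subspace disjoint from $X$. This is at most $r$, since $0\notin X$.

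**Theorem 1** (Geelen and Nelson [4, Theorem 3.1]). *For every $\alpha>0$ and odd $k\ge5$ there are $\beta>0$ and an integer $c$ with the following property. If $M$ is a simple binary matroid of rank $r$ with $|M|\ge\alpha2^r$, then either $M$ has critical number at most $c$, or some element of $M$ lies in at least $\beta2^{(k-2)r}$ circuits of size $k$.*

In particular, dense binary matroids with no $k$-element circuit have bounded critical number [4, Theorem 1.1]. This fails for $k=3$ [5].

### Previous work

The proof in [4] applies Green's arithmetic regularity lemma [7] and selects a dense uniform coset. It then applies a Fourier-analytic counting lemma in that coset and lifts the solutions to circuits. Both $c$ and $1/\beta$ are of tower type. Luo's extensions [9] also use regularity. I know of no published proof of Theorem 1 that avoids it.

The closest other method is Bogolyubov's Fourier argument [1]. It shows that if $A\subseteq V$ has density $\alpha$, then $A+A+A+A$ contains a subspace of codimension $O(\alpha^{-2})$. Liu, Wu, Yang and Zhang [8] use an argument of this kind, together with supersaturation, for an analogous problem in $\mathbb F_p$. Much deeper work of Sanders [10], recently sharpened by Fei [3], makes the codimension in Bogolyubov's lemma polylogarithmic. All these arguments construct their subspace, or Bohr set, from characters.

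### What is new

We prove the following explicit statement.

**Theorem 2.** *Let $k\ge5$ be odd and let $c\ge1$ be an integer. Let $M$ be a simple binary matroid of rank $r$ with $|M|\ge\alpha2^r>0$ and critical number greater than $c$. Then some element of $M$ lies in at least*
$$
\left(\alpha^{k-1}-c^{-1/2}-2^{k-c}\right)\frac{2^{(k-2)r}}{(k-1)!}
$$
*circuits of size $k$.*

Taking $c$ large gives Theorem 1 with any $\beta<\alpha^{k-1}/(k-1)!$. Section 4 shows that this threshold is best possible for $0<\alpha<1$.

The main contribution is the proof in Section 2, which is complete as it stands. It has no regularity lemma, uniformity condition, iteration or hierarchy of constants. Unlike the Bogolyubov route, it also has no characters, Fourier inversion or Parseval identity. The subspace is simply the group of periods of one extremal function.

Section 3 is optional. It shows that, with characters, the central step takes only a few lines and gives $c=k+\lceil4/\alpha^2\rceil$. That version is shorter, but its idea is Bogolyubov's, and I claim only its streamlined application to Theorem 1. Neither proof aims at the best dependence of $c$ on $\alpha$.

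Step 2 below is the sampling idea of Croot and Sisask [2]. Forcing exact periodicity by an extremal choice is in the spirit of the transform proofs of Kneser's theorem and of the proof of Marton's conjecture [6]. Step 1, which turns approximate periods of $f*f$ into exact periods of $f$, is new to the best of my knowledge.

## 2. The proof

Put $N=2^r$. For $f,g:V\to\mathbb R$ and $t\in V$, write
$$
f_t(x)=f(x+t),\qquad (f*g)(x)=\mathbb E_{y\in V}\,f(y)g(x+y),\qquad \|f\|^2=\mathbb E_{y\in V}\, f(y)^2 .
$$
Convolution is commutative and associative, multiplies means, and satisfies $f_t*g=(f*g)_t$. Let $f^{*j}$ be the convolution of $j$ copies of $f$. Thus $N^{j-1}1_A^{*j}(x)$ is the number of tuples in $A^j$ with sum $x$. By Cauchy–Schwarz,
$$
\max|f*f|=(f*f)(0)=\|f\|^2. \tag{1}
$$

**Proposition 3.** *Let $j\ge4$ be even and let $c\ge1$ be an integer. Let $A\subseteq V$ have size $\delta N$, and let $X\subseteq V$ meet every subspace of codimension at most $c$. Then some $x\in X$ satisfies*
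$$1_A^{*j}(x)\ge\delta^j-c^{-1/2}.$$

*Proof.* Put $\eta=c^{-1/2}$. Among all functions $f:V\to[0,1]$ of mean $\delta$, choose one that minimises
$$
\Phi(f)=\max_{x\in X}f^{*j}(x)+\eta\|f\|^2 .
$$
A minimiser exists by compactness. Let $g=f*f$, and let $H=\{t:f_t=f\}$, which is a subspace.

**Step 1: if $\|g-g_t\|<2\eta$, then $t\in H$.**

Write $f=p+q$, where $p=(f+f_t)/2$ and $q=(f-f_t)/2$. Since $t+t=0$, we have $f_t*f_t=g$. Expanding gives
$$
p*q=0,\qquad q*q=(g-g_t)/2 .
$$
The first identity implies $f^{*j}=p^{*j}+q^{*j}$ and $\|f\|^2=\|p\|^2+\|q\|^2$. The second implies $\|q*q\|<\eta$.

Suppose that $q\ne0$. Using $|q|\le1$, and then (1) twice, we get
$$
\max|q^{*j}|\ \le\ \max|q^{*4}|\ =\ \|q*q\|^2\ \le\ \|q*q\|\cdot\|q\|^2\ <\ \eta\|q\|^2 .
$$
So replacing $f$ by $p$ raises the first term of $\Phi$ by less than $\eta\|q\|^2$, and lowers the second by exactly $\eta\|q\|^2$. Since $p$ also has values in $[0,1]$ and mean $\delta$, this contradicts minimality. Hence $q=0$, that is, $t\in H$.

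**Step 2: $H$ has codimension at most $c$.**

We estimate $g_v(z)=\mathbb E_y\,f(v+y)f(z+y)$ by sampling. Choose $y_1,\dots,y_c\in V$ independently and uniformly. Given these, choose independent bits $\xi_{v,i}\in\{0,1\}$ with means $f(v+y_i)$, for $v\in V$ and $1\le i\le c$. Put
$$
G_v(z)=\frac1c\sum_{i=1}^c\xi_{v,i}\,f(z+y_i).
$$
For fixed $v$ and $z$, this is an average of $c$ independent $[0,1]$-valued random variables, each with mean $g_v(z)$. Hence the expectation of $\|G_v-g_v\|^2$ is at most $1/(4c)=\eta^2/4$. By Markov's inequality, each $v$ satisfies $\|G_v-g_v\|<\eta$ with probability at least $3/4$.

Fix an outcome in which at least $3N/4$ vectors $v$ satisfy this inequality. The function $G_v$ is now determined by $c$ bits, so some set $B$ of at least $\frac34\,2^{r-c}$ of these vectors have the same $G_v$. For $u,v\in B$, the triangle inequality gives
$$
\|g-g_{u+v}\|=\|g_u-g_v\|<2\eta .
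$$
By Step 1, $B$ lies in one coset of $H$. Therefore $|H|>2^{r-c-1}$, and so $\dim H\ge r-c$.

**Step 3: conclusion.**

By hypothesis there is some $t\in X\cap H$. As $t$ is a period of $f$, it is a period of $f^{*j}$. Since $j$ is even and $f^{*(j/2)}$ has mean $\delta^{j/2}$,
$$
f^{*j}(t)=f^{*j}(0)=\|f^{*(j/2)}\|^2\ge\delta^j .
$$
Consequently
$$
\max_{x\in X}1_A^{*j}(x)+\eta\ \ge\ \Phi(1_A)\ \ge\ \Phi(f)\ \ge\ \delta^j. \qquad\blacksquare
$$

*Proof of Theorem 2.* Let $X$ represent $M$, and write $|X|=\delta N$, so that $\alpha\le\delta\le1$. Since the critical number exceeds $c$, we have $r>c$, and $X$ meets every subspace of codimension at most $c$.

For $x\in X$, consider the tuples $(a_1,\dots,a_{k-1})\in X^{k-1}$ with sum $x$. Each is determined by its first $k-2$ entries. If $x,a_1,\dots,a_{k-2}$ are linearly independent, then together with their sum $a_{k-1}$ they form a $k$-element circuit.

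Otherwise, as $x\neq0$, some $a_i$ with $i\le k-2$ lies in the span of $x,a_1,\dots,a_{i-1}$. The number of such tuples is at most
$$
\sum_{i=1}^{k-2}2^i|X|^{k-3}\ \le\ 2^{k-c}\,\delta^{k-3}N^{k-2}.
$$
Each circuit through $x$ arises from $(k-1)!$ tuples. So $x$ lies in at least
$$
\left(1_X^{*(k-1)}(x)-2^{k-c}\delta^{k-3}\right)\frac{N^{k-2}}{(k-1)!} \tag{2}
$$
circuits of size $k$. Now choose $x$ by Proposition 3, with $A=X$ and $j=k-1$. $\blacksquare$

This completes the proof of Theorem 1.

## 3. A variant with characters

**Theorem 4.** *Theorem 1 holds with $c=k+\lceil4/\alpha^2\rceil$ and $\beta=\dfrac{\alpha^{k-1}}{2\,(k-1)!}$.*

*Proof.* Suppose that the critical number exceeds $c$, and write $|X|=\delta N$. For $u\in V$, put $b_u=N^{-1}\sum_{a\in X}(-1)^{u\cdot a}$. The sum $\sum_u(-1)^{u\cdot v}$ equals $N$ if $v=0$ and vanishes otherwise. Expanding $b_u^j$ therefore gives
$$
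1_X^{*j}(x)=\sum_{u\in V}b_u^j\,(-1)^{u\cdot x}. \tag{3}
$$
Taking $j=2$ and $x=0$ shows that $\sum_ub_u^2=\delta$.

List $V$ as $u_1=0,u_2,\dots,u_N$ in nonincreasing order of $|b_u|$. Then $|b_{u_i}|\le b_0=\delta$ and $b_{u_i}^2\le\delta/i$. Since $k-1\ge4$ is even,
$$0\le b_{u_i}^{k-1}\le\delta^{k-3}/i^2.$$
Some $x\in X$ is orthogonal to all of $u_1,\dots,u_c$. For this $x$, identity (3) gives
$$
1_X^{*(k-1)}(x)\ \ge\ \delta^{k-1}-\delta^{k-3}\sum_{i>c}\frac1{i^2}\ \ge\ \delta^{k-3}\left(\delta^2-\frac1c\right).
$$
Both $1/c$ and $2^{k-c}$ are at most $\alpha^2/4$. So the expression in parentheses in (2) is at least $\alpha^{k-1}/2$. $\blacksquare$

## 4. Two remarks

**The constant is best possible.** Fix $0<\alpha<\alpha'<1$, and put each nonzero vector in $X$ independently with probability $\alpha'$. By Hoeffding's inequality and a union bound, with probability tending to $1$ as $r\to\infty$ we have
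$$\delta=\alpha'+o(1),\qquad \max_{u\ne0}|b_u|=o(1).$$
Such a set $X$ spans $V$, because $b_u<\delta$ for all $u\ne0$. Its density in any subspace $H$ of fixed codimension is $\sum_{u\in H^\perp}b_u=\alpha'+o(1)$, so its critical number tends to infinity.

By (3) and $\sum_u b_u^2=\delta$, we have $1_X^{*(k-1)}(x)=(\alpha')^{k-1}+o(1)$ uniformly in $x$. Thus every element lies in at most
$$\big((\alpha')^{k-1}+o(1)\big)\frac{N^{k-2}}{(k-1)!}$$
circuits of size $k$. Letting $\alpha'$ decrease to $\alpha$ shows that Theorem 1 fails for every $\beta>\alpha^{k-1}/(k-1)!$, whatever the value of $c$.

**Bogolyubov's lemma without characters.** Let $A\subseteq V$ have density $\delta>0$. Take $j=4$, $X=V\setminus(A+A+A+A)$ and an integer $c>\delta^{-8}$. The conclusion of Proposition 3 is then false, so $X$ misses a subspace of codimension at most $c$. That subspace lies in $A+A+A+A$. Hence Section 2 also gives a character-free proof of Bogolyubov's lemma in $\mathbb F_2^r$, with a polynomial bound on the codimension.
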